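\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\renewcommand{\thesection}{\Roman{section}}
\renewcommand{\thesubsection}{\Alph{subsection}}
\numberwithin{equation}{section}
\renewcommand{\theequation}{\arabic{section}.\arabic{equation}}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}

\newcommand{\fg}{\mathfrak g}
\newcommand{\ft}{\mathfrak t}
\newcommand{\fA}{\mathfrak A}
\newcommand{\fB}{\mathfrak B}
\newcommand{\cB}{\mathcal B}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cS}{\mathcal S}
\newcommand{\Abar}{\overline{\mathcal A}}
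\newcommand{\ee}{\mathrm e}
\newcommand{\eps}{\varepsilon}
\newcommand{\uL}{\mathrm L}
\newcommand{\uR}{\mathrm R}
\DeclareMathOperator{\Ad}{Ad}
\DeclareMathOperator{\Op}{Op}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\Hom}{Hom}

\title{Weyl quantisation of loop quantum gravity-type models\\ over non-oriented graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Stottmeister and Thiemann proved that the Weyl quantisation of the truncated phase spaces $T^*G^{|E(\gamma)|}$ is compatible with those refinements of graphs that satisfy a condition on orientations. They left open whether compatibility with all refinements can be achieved. We show that it can, for every compact Lie group $G$. For connected semisimple $G$ we determine all local, gauge equivariant solutions at the classical level. For connected $G$, the quantisation passes to the limit over all graphs as a strict quantisation with values in a unital, nuclear $C^*$-algebra. Finally, we prove that for $\dim G>0$ no gauge covariant solution at the quantum level is also diffeomorphism covariant.
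\end{abstract}

\tableofcontents

\section{Introduction}
\label{sec:intro}

The Weyl calculus on compact Lie groups developed by Stottmeister and Thiemann \cite{ST2} is meant to carry space adiabatic perturbation theory over to loop quantum gravity. For this purpose, the quantisations of the phase spaces $\Gamma_\gamma\cong T^*G^{|E(\gamma)|}$ attached to individual graphs \cite{QSD7} have to fit together when a graph is refined. Their main result in this direction \cite[Theorems II.9 and II.10]{ST3} provides Poisson projections between the $\Gamma_\gamma$ and $*$-morphisms between the operator algebras, which are intertwined by the Weyl quantisation. These maps are transitive for three orders, $\leq$, $\lessdot_\uL$ and $\lessdot_\uR$, each of which restricts the orientation of the finer graph. The order $\lesssim$ that underlies the Ashtekar-Isham-Lewandowski Hilbert space $L^2(\Abar)$ imposes no such restriction. The existence of maps that are transitive for $\lesssim$ is assumed in \cite[Commentary II.12]{ST3}, and it is left as an open problem in the conclusions of that article.

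The other constructions known to us avoid this problem. Lan\'ery and Thiemann \cite{LT} enlarge the labels by surfaces. Brothier and Stottmeister \cite{BS} use the left and right orders on dyadic lattices. Arici, Stienstra and van Suijlekom \cite{ASS} work with compact operators and exclude the reversal of edges. Van Nuland \cite{vN} obtains a strict deformation quantisation of the continuum limit for $G=U(1)^n$, using straight edges with a fixed orientation and embeddings that are not multiplicative.

The objective of the present article is to solve the problem for the set of all semi-analytic graphs, and to find out what the solutions look like. Instead of orienting an edge, we select a germ of a curve inside it, in such a way that the choice is inherited by every sub-edge containing that germ.

The main section \ref{sec:main} has four parts. In subsection \ref{subsec:proj} we construct such selections and prove that each of them yields Poisson projections and $*$-morphisms that are transitive for $\lesssim$ and intertwined by the Weyl quantisation (theorems \ref{thm:classical} and \ref{thm:quantum}). In subsection \ref{subsec:class} we show that, for connected semisimple $G$, every local and gauge equivariant classical solution arises from one selection for each simple factor (theorem \ref{thm:classification}). Subsection \ref{subsec:limit} treats the limit. There we replace the non-nuclear multiplier algebras of \cite{ST3} by nuclear ones, and obtain a strict quantisation for every connected $G$, Abelian or not (theorem \ref{thm:strict}). In subsection \ref{subsec:diff} we prove that compatibility with $\lesssim$ necessarily breaks diffeomorphism covariance (theorem \ref{thm:nogo}). Section \ref{sec:con} collects what remains open.

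\section{Phase space quantisation over non-oriented graphs}
\label{sec:main}

We keep the conventions of \cite{ST3}. Let $\Sigma$ be a semi-analytic manifold of dimension at least two, and let $G$ be a compact Lie group. We assume $\dim G>0$. (For finite $G$ there are no momenta, and the $*$-morphisms below are constructed in the same way.) We identify $\fg^*$ with $\fg$ by an $\Ad$-invariant inner product and write $\theta_X=\langle\theta,X\rangle$.

An \emph{edge} is a semi-analytic embedding $e:[0,1]\to\Sigma$, up to orientation preserving reparametrisation. Its image $|e|$ is called an \emph{arc}. A \emph{graph} $\gamma$ is a finite set $E(\gamma)$ of edges that meet at most in their end points, which form the vertex set $V(\gamma)$. We write $\gamma\lesssim\gamma'$ if every edge of $\gamma$ is a composition
\begin{equation}
\label{eq:pieces}
e=e_m\circ\dots\circ e_1
\end{equation}
of edges of $\gamma'$ and their inverses. The $e_k$ are the \emph{pieces} of $e$. This relation is directed (cf.\ \cite{Thiemann}). The structured graphs of \cite{QSD7,ST3} also carry a dual decomposition and a system of paths. None of the spaces below depends on these data, so we suppress them.

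The configuration space $C_\gamma\cong G^{E(\gamma)}$ consists of the assignments $e\mapsto g_e\in G$, defined on the edges of $\gamma$ and their inverses, with $g_{e^{-1}}=g_e^{-1}$. On $\Gamma_\gamma=T^*C_\gamma$, let $\theta_e\in\fg$ be the momentum of the left translations of $g_e$. Then
\begin{gather}
\label{eq:inv}
\theta_{e^{-1}}=-\Ad_{g_e^{-1}}\theta_e,\\
\label{eq:bracket}
\{\sigma,\tau\}=\sum_{e\in E(\gamma)}\Big(\langle\partial_{\theta_e}\sigma,R^e\tau\rangle-\langle\partial_{\theta_e}\tau,R^e\sigma\rangle-\langle\theta_e,[\partial_{\theta_e}\sigma,\partial_{\theta_e}\tau]\rangle\Big),
\end{gather}
where $R^e_X$ is the derivative along $g_e\mapsto\ee^{tX}g_e$. Thus graphs that differ only in orientation have the same $C_\gamma$ and $\Gamma_\gamma$. The edge inversion maps of \cite{ST3} are the coordinate expressions of the identity.

The gauge group $G^{V(\gamma)}$ acts by $g_e\mapsto a_{e(1)}g_ea_{e(0)}^{-1}$ and $\theta_e\mapsto\Ad_{a_{e(1)}}\theta_e$. For $\gamma\lesssim\gamma'$, the formula $g_e=g_{e_m}\cdots g_{e_1}$ defines the projection $p_{\gamma\gamma'}:C_{\gamma'}\to C_\gamma$. The limits of the $C_\gamma$ and of the $L^2(C_\gamma)$ are $\Abar$ and $L^2(\Abar)$ (cf.\ \cite{AL}).

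\subsection{Projective phase space structure and Weyl quantisation}
\label{subsec:proj}

The classical part of the problem asks for a family of the following kind.

\begin{Definition}
\label{def:admissible}
A family of smooth Poisson maps $\tilde p_{\gamma\gamma'}:\Gamma_{\gamma'}\to\Gamma_\gamma$, indexed by all pairs $\gamma\lesssim\gamma'$, is \emph{admissible} if:
\begin{itemize}
\item[(A1)] $\tilde p_{\gamma\gamma'}$ is a lift of $p_{\gamma\gamma'}$;
\item[(A2)] $\tilde p_{\gamma\gamma'}$ is gauge equivariant;
\item[(A3)] $\tilde p_{\gamma\gamma'}\circ\tilde p_{\gamma'\gamma''}=\tilde p_{\gamma\gamma''}$ for $\gamma\lesssim\gamma'\lesssim\gamma''$;
\item[(A4)] if every edge of $\gamma$ is, up to orientation, an edge of $\gamma'$, then $\tilde p_{\gamma\gamma'}$ forgets the variables of the other edges.
\end{itemize}
\end{Definition}

Conditions (A3) and (A4) express locality: the momentum $\theta_e$ depends only on the variables of the pieces of $e$.

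One might try to orient all arcs compatibly with inclusion, and then use the maps of \cite{ST3}. This is impossible. A path that runs along a segment, around a loop and back along the same segment is covered by a chain of overlapping arcs, and these would force both orientations on the segment. We use germs instead.

\begin{Definition}
\label{def:germs}
A \emph{germ} is a class of pairs $(x,a)$, with $x$ an end point of the arc $a$. Two pairs $(x,a)$ and $(x,b)$ are identified if $a\cap b$ contains an arc with end point $x$. A germ \emph{lies in} an arc if it has a representative contained in that arc.

A \emph{selection} is a map $\xi$ that assigns to every arc $a$ a germ $\xi(a)$ lying in $a$, such that
\begin{equation}
\label{eq:hered}
b\subset a\ \text{ and }\ \xi(a)\text{ lies in }b\quad\Longrightarrow\quad\xi(b)=\xi(a).
\end{equation}

A \emph{marked graph} $\hat\gamma=(\gamma,M)$ is a graph together with a set $M$ of germs, one in each edge. We write $(\gamma,M)\preceq(\gamma',M')$ if $\gamma\lesssim\gamma'$ and $M\subset M'$.
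\end{Definition}

The germs in the arc of an edge $e$ are the germs $t^+$ of $e([t,1])$ at $e(t)$, for $0\le t<1$, and the germs $t^-$ of $e([0,t])$ at $e(t)$, for $0<t\le1$. If an arc is subdivided, each of its germs lies in exactly one piece. A germ lies in at most one edge of a given graph. If every edge is marked by its final germ $1^-$, then $\preceq$ becomes $\lessdot_\uL$, and the initial germ $0^+$ gives $\lessdot_\uR$.

\begin{Lemma}
\label{lem:exist}
Selections exist. For every countable set $N$ of germs there is a selection with $N\subset\ran\xi$.
\end{Lemma}

\begin{proof}
Well-order the set of germs so that $N$ is an initial segment of order type at most $\omega$. Let $\xi(a)$ be the least germ lying in $a$. The least element of a set is also the least element of every subset that contains it, which is \eqref{eq:hered}. A germ $\kappa\in N$ has finitely many predecessors. A sufficiently short representative $a$ of $\kappa$ contains none of them, and then $\xi(a)=\kappa$.
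\end{proof}

For mere existence, less than a well-ordering is needed. Embed $\Sigma$ in a Euclidean space, take the lexicographically least point of $a$, and decide between the at most two germs of $a$ at that point by a fixed linear order on the germs there. For polygonal arcs this is completely explicit, since one can order the unit tangent vectors lexicographically.

The next lemma says that marked graphs carry a factorising system of configuration spaces. This notion is due to Lan\'ery and Thiemann \cite{LT0,LT}, following Kijowski \cite{Kijowski} and Oko\l\'ow \cite{Okolow}, and the lemma is a variant of their construction.

Let $\hat\gamma\preceq\hat\gamma'$, and let $\delta$ be the marked graph formed by the edges of $\hat\gamma'$ whose marks are not in $M$. We orient $\gamma'$ so that the pieces in \eqref{eq:pieces} are edges of $\gamma'$. For $e\in E(\gamma)$, let $e_j$ be the piece containing the mark of $e$, and put
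\begin{equation}
\label{eq:Phi}
k_e=g_{e_m}\cdots g_{e_{j+1}},\qquad
\Phi_{\hat\gamma\hat\gamma'}=(p_{\gamma\gamma'},p_{\delta\gamma'}):C_{\gamma'}\to C_\gamma\times C_\delta .
\end{equation}

\begin{Lemma}
\label{lem:fact}
The map $\Phi=\Phi_{\hat\gamma\hat\gamma'}$ has the following properties.
\begin{itemize}
\item[1.] It is a gauge equivariant diffeomorphism that preserves the Haar measure.
\item[2.] If $X'\in\fg^{E(\gamma')}$ vanishes on $\delta$, and $X_e=\Ad_{k_e}X'_{e_j}$, then
\begin{equation}
\label{eq:flow}
\Phi(\ee^{X'}g')=\big(\ee^{X}p_{\gamma\gamma'}(g'),\,p_{\delta\gamma'}(g')\big).
\end{equation}
\item[3.] For $\hat\gamma\preceq\hat\gamma'\preceq\hat\gamma''$ there is a measure preserving diffeomorphism $\Phi'$ with
\begin{equation}
\label{eq:cocycle}
(\Phi_{\hat\gamma\hat\gamma'}\times\id)\circ\Phi_{\hat\gamma'\hat\gamma''}=(\id\times\Phi')\circ\Phi_{\hat\gamma\hat\gamma''}.
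\end{equation}
\end{itemize}
\end{Lemma}

\begin{proof}
Since $M\subset M'$, the edges of $\gamma'$ outside $\delta$ are exactly the marked pieces $e_j$, one for each $e\in E(\gamma)$. For fixed holonomies along $\delta$, the map $g_{e_j}\mapsto g_e=k_e\,g_{e_j}\,g_{e_{j-1}}\cdots g_{e_1}$ is a two-sided translation. Together with the equivariance of the projections $p$, this proves 1 and 2.

For 3, let $\delta_1,\delta_2,\delta_3$ be the complements belonging to the pairs $(\hat\gamma,\hat\gamma')$, $(\hat\gamma',\hat\gamma'')$, $(\hat\gamma,\hat\gamma'')$. An edge of $\delta_1$ contains no germ of $M$, so all its pieces in $\gamma''$ belong to $\delta_3$. Hence $\delta_1\preceq\delta_3$, and the complement of this pair is $\delta_2$. Take $\Phi'=\Phi_{\delta_1\delta_3}$. Then both sides of \eqref{eq:cocycle} list the holonomies along the edges of $\gamma$, $\delta_1$ and $\delta_2$.
\end{proof}

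A selection $\xi$ marks each graph by $M=\{\xi(|e|):e\in E(\gamma)\}$. By \eqref{eq:hered}, for these markings
\begin{equation}
\label{eq:monotone}
\gamma\lesssim\gamma'\quad\Longrightarrow\quad\hat\gamma\preceq\hat\gamma'.
\end{equation}
So lemma \ref{lem:fact} applies to every refinement.

\begin{Theorem}
\label{thm:classical}
Let $\xi$ be a selection. For $\gamma\lesssim\gamma'$ define $\tilde p^{\,\xi}_{\gamma\gamma'}:\Gamma_{\gamma'}\to\Gamma_\gamma$ by
\begin{equation}
\label{eq:proj}
g_e=g_{e_m}\cdots g_{e_1},\qquad\theta_e=\Ad_{g_{e_m}\cdots g_{e_{j+1}}}\theta_{e_j},
\end{equation}
where $e_j$ is the piece of $e$ in which $\xi(|e|)$ lies. These maps are surjective submersions, and they form an admissible family.
\end{Theorem}

\begin{proof}
By \eqref{eq:flow}, the map \eqref{eq:proj} is the cotangent lift $\Gamma_{\gamma'}\to\Gamma_\gamma\times\Gamma_\delta$ of $\Phi_{\hat\gamma\hat\gamma'}$, followed by the projection onto the first factor. This description does not refer to orientations, so \eqref{eq:proj} is consistent with \eqref{eq:inv}. It also shows that the map is a surjective Poisson submersion satisfying (A1), (A2) and (A4). Taking cotangent lifts in \eqref{eq:cocycle} gives (A3).
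\end{proof}

We turn to the quantum level. Since a refinement introduces new momenta, the symbol class must contain functions that do not depend on some of them.

\begin{Definition}
\label{def:weyl}
For $S\subset E(\gamma)$, let $\cS^S_\gamma$ be the space of functions on $\Gamma_\gamma$ that are independent of $\theta_e$ for $e\notin S$ and are Schwartz functions of $(\theta_e)_{e\in S}$ with values in $C^\infty(C_\gamma)$. Put $\cS_\gamma=\bigoplus_S\cS_\gamma^S$. The sum is direct, as one sees by sending momenta to infinity.

Fix a bounded, smooth, real, even and $\Ad$-invariant function $w$ on $\fg$ with $w(0)=1$, and write $w(X)=\prod_ew(X_e)$. For $\sigma\in\cS^S_\gamma$ and $\eps>0$, define $\check\sigma$ and $Q_\eps(\sigma)\in\cB(L^2(C_\gamma))$ by
\begin{align}
\sigma(\theta,g)&=\int_{\fg^S}dX\ \ee^{-i\langle\theta,X\rangle}\,\check\sigma(X,g),\nonumber\\
\label{eq:weyl}
(Q_\eps(\sigma)\Psi)(g)&=\int_{\fg^S}dX\ w(\eps X)\,\check\sigma(X,\ee^{-\eps X/2}g)\,\Psi(\ee^{-\eps X}g).
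\end{align}
For $S=\emptyset$ this is multiplication by $\sigma$. We extend $Q_\eps$ linearly to $\cS_\gamma$.
\end{Definition}

If $w$ is the Jacobian of the exponential map and $\check\sigma$ is supported near $X=0$, then \eqref{eq:weyl} is the Weyl quantisation used in \cite{ST3}. The choice $w\equiv1$ is also allowed.

\begin{Theorem}
\label{thm:quantum}
Let $\xi$ be a selection. For $\gamma\lesssim\gamma'$, let $U\Psi=\Psi\circ\Phi_{\hat\gamma\hat\gamma'}$ and
\begin{equation}
\label{eq:alpha}
\alpha^\xi_{\gamma'\gamma}:\cB(L^2(C_\gamma))\to\cB(L^2(C_{\gamma'})),\qquad\alpha^\xi_{\gamma'\gamma}(A)=U(A\otimes1)U^*.
\end{equation}
\begin{itemize}
\item[1.] These maps are unital, normal, injective and gauge covariant $*$-morphisms. They extend the pull-back $p^*_{\gamma\gamma'}$ of multiplication operators, and
\[
\alpha^\xi_{\gamma''\gamma'}\circ\alpha^\xi_{\gamma'\gamma}=\alpha^\xi_{\gamma''\gamma}\qquad\text{for all }\gamma\lesssim\gamma'\lesssim\gamma''.
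\]
\item[2.] $\cS_\gamma$ and $Q_\eps$ do not depend on the orientation of $\gamma$, and $Q_\eps$ is gauge covariant. For $\sigma\in\cS_\gamma$ we have $\sigma\circ\tilde p^{\,\xi}_{\gamma\gamma'}\in\cS_{\gamma'}$ and
\begin{equation}
\label{eq:intertwine}
Q_\eps(\sigma\circ\tilde p^{\,\xi}_{\gamma\gamma'})=\alpha^\xi_{\gamma'\gamma}(Q_\eps(\sigma)).
\end{equation}
\item[3.] Formula \eqref{eq:alpha} also defines a transitive family on the continuous linear operators on $C^\infty(C_\gamma)$. With it, \eqref{eq:intertwine} holds for the Paley-Wiener-Schwartz symbols of \cite{ST3}, in both Weyl and Kohn-Nirenberg quantisation.
\end{itemize}
\end{Theorem}

\begin{proof}
1. By lemma \ref{lem:fact}, $U$ is unitary and intertwines the gauge action on $L^2(C_{\gamma'})$ with the product of the actions on $L^2(C_\gamma)$ and $L^2(C_\delta)$. Transitivity follows from \eqref{eq:cocycle}, because the unitary induced by $\id\times\Phi'$ commutes with $A\otimes1$. The other claims are immediate from \eqref{eq:alpha}.

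2. The substitutions \eqref{eq:inv} and \eqref{eq:proj} rotate the momenta by orthogonal maps that depend smoothly on the holonomies. Derivatives with respect to the holonomies therefore produce only polynomial factors in the momenta, and the Schwartz property is preserved.

Consider the inversion of one edge. We omit the other variables, which are spectators. Let $\sigma'(\theta,g)=\sigma(-\Ad_{g^{-1}}\theta,g^{-1})$ and $(J\Psi)(g)=\Psi(g^{-1})$. Then $\check\sigma'(X,g)=\check\sigma(-\Ad_{g^{-1}}X,g^{-1})$. The variable $Y=-\Ad_{g^{-1}}X$ is unchanged if $g$ is replaced by $\ee^{-tX}g$, and $(\ee^{-tX}g)^{-1}=\ee^{-tY}g^{-1}$. Hence
\[
(Q_\eps(\sigma')J\Psi)(g)=\int dY\,w(\eps Y)\,\check\sigma(Y,\ee^{-\eps Y/2}g^{-1})\,\Psi(\ee^{-\eps Y}g^{-1})=(JQ_\eps(\sigma)\Psi)(g),
\]
which is independence of the orientation. Gauge covariance follows in the same way from the substitution $Y_e=\Ad_{a_{e(1)}}X_e$.

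Now orient $\gamma'$ as in lemma \ref{lem:fact}, and let $\sigma\in\cS^S_\gamma$. Then $\sigma'=\sigma\circ\tilde p^{\,\xi}_{\gamma\gamma'}$ belongs to $\cS^{S'}_{\gamma'}$, where $S'$ consists of the marked pieces of the edges in $S$. Moreover $\check\sigma'(X',g')=\check\sigma(X,p_{\gamma\gamma'}(g'))$ with $X_e=\Ad_{k_e}X'_{e_j}$. The $k_e$ depend only on the holonomies along $\delta$, so they are the same at $g'$ and at $\ee^{tX'}g'$. Write $\Phi_{\hat\gamma\hat\gamma'}(g')=(g,h)$. The orthogonal substitution $X'\mapsto X$ and \eqref{eq:flow} give
\[
(Q_\eps(\sigma')U\Psi)(g')=\int_{\fg^S}dX\,w(\eps X)\,\check\sigma(X,\ee^{-\eps X/2}g)\,\Psi(\ee^{-\eps X}g,h).
\]
The right hand side is $(U(Q_\eps(\sigma)\otimes1)\Psi)(g')$.

3. Since $\Phi$ and $\Phi'$ are diffeomorphisms, the proof of transitivity also applies to operators on smooth functions. So $\tilde p^{\,\xi}_{\gamma\gamma'}$ and $\alpha^\xi_{\gamma'\gamma}$ can be decomposed simultaneously into removals, inversions and bisections of single edges. For a bisection $e=e_2\circ e_1$, they are the maps $(\tilde p^\uL,\alpha^\uL)$ of \cite{ST3} if $\xi(|e|)$ lies in $e_2$, and $(\tilde p^\uR,\alpha^\uR)$ otherwise. For each of these elementary steps, \eqref{eq:intertwine} is proved for the stated symbols and quantisations in \cite[Theorem II.10]{ST3}.
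\end{proof}

Theorems \ref{thm:classical} and \ref{thm:quantum} supply the families whose existence is assumed in \cite[Commentary II.12]{ST3}. They fit with the Hilbert spaces as follows.

\begin{Corollary}
\label{cor:rep}
The $C^*$-inductive limit $\overline\fA_\xi=\varinjlim\cB(L^2(C_\gamma))$ over $\lesssim$ acts faithfully on $L^2(\Abar)$. Every subalgebra that contains all $C(C_\gamma)$ and all $\cK(L^2(C_\gamma))$ acts irreducibly.
\end{Corollary}

\begin{proof}
We have $p^*_{\gamma\gamma'}\Psi=U(\Psi\otimes1)$, and so $\alpha^\xi_{\gamma'\gamma}(A)p^*_{\gamma\gamma'}=p^*_{\gamma\gamma'}A$. This defines a representation on $L^2(\Abar)$. It is isometric on each $\cB(L^2(C_\gamma))$, hence faithful.

Let $\Pi_\gamma$ be the projection onto the constants in $L^2(C_\gamma)$. It maps $\Psi\in L^2(C_{\gamma_0})$ to $\langle1,\Psi\rangle1$ as soon as $\gamma_0\lesssim\gamma$. So the net $(\Pi_\gamma)$ converges strongly to the projection onto $\mathbb C1\subset L^2(\Abar)$. An operator in the commutant therefore has $1$ as an eigenvector. Since $1$ is cyclic for the cylindrical functions, that operator is a scalar.
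\end{proof}

\subsection{Classification of the projective structures}
\label{subsec:class}

In this subsection $G$ is connected. We write $\fg=\mathfrak z\oplus\fg_1\oplus\dots\oplus\fg_r$, with centre $\mathfrak z$ and simple ideals $\fg_i$. In \cite[Theorem II.9]{ST3}, a bisection is analysed for lifts that are linear in the momenta with one scalar coefficient. We first remove this restriction.

\begin{Lemma}
\label{lem:bisection}
Let $\tilde p:T^*G^2\to T^*G$ be a smooth, gauge equivariant Poisson lift of $(g_2,g_1)\mapsto g_2g_1$, with momentum component $\theta$. For each $i$, the $\fg_i$-component of $\theta$ is either that of $\theta_2$ or that of $\Ad_{g_2}\theta_1$. If $\mathfrak z=0$, each of the $2^r$ possibilities defines such a lift.
\end{Lemma}

\begin{proof}
The cotangent lift of $(g_2,g_1)\mapsto(g_2g_1,g_1)$ gives new coordinates $(\theta_2,g;\nu,g_1)$ on $T^*G\times T^*G$, where $g=g_2g_1$ and $\nu=\theta_1-\Ad_{g_2^{-1}}\theta_2$. Put
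\[
\mu=\Ad_g\Ad_{g_1^{-1}}\nu=\Ad_{g_2}\theta_1-\theta_2 .
\]
By \eqref{eq:inv}, $-\Ad_{g_1^{-1}}\nu$ is a momentum of the usual kind, and it commutes with functions of $g$. Hence $\{\mu_X,\mu_Y\}=\mu_{[X,Y]}$. The flow of $\theta_{2,X}$ maps $\mu$ to $\Ad_{\ee^{tX}}\mu$.

Write $\theta=\theta_2+F$. The lift is Poisson if and only if
\[
\{\theta_X,f(g)\}=(R_Xf)(g),\qquad\{\theta_X,\theta_Y\}=-\theta_{[X,Y]}.
\]
The first condition says that $F$ does not depend on $\theta_2$ in the new coordinates, so $F=F(\mu,g_2,g_1)$. The gauge transformations at the initial and middle vertex fix $F$ and $\mu$, and they act transitively on $(g_2,g_1)$. Thus $F=\phi(\mu)$. Equivariance at the final vertex means that $\phi:\fg\to\fg$ commutes with $\Ad$.

It follows that $\{\theta_{2,X},\phi_Y\}=-\phi_{[X,Y]}$. With $A=D\phi(\mu)$ we obtain
\[
\{\theta_X,\theta_Y\}=-\theta_{2,[X,Y]}-2\phi_{[X,Y]}+\langle\mu,[A^TX,A^TY]\rangle .
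\]
So the second condition is equivalent to
\begin{equation}
\label{eq:phi}
\langle\mu,[A^TX,A^TY]\rangle=\langle\phi(\mu),[X,Y]\rangle\qquad\text{for all }\mu,X,Y.
\end{equation}
The orthogonal projection onto any ideal solves \eqref{eq:phi}, which proves the last claim.

Conversely, let $\ft$ be the Lie algebra of a maximal torus, and let $\mu\in\ft$. By equivariance, $\phi(\mu)\in\ft$ and $A$ commutes with the torus. Hence $A$ and $A^T$ preserve each real root plane $\mathfrak m_\beta$. On this plane $\operatorname{ad}_H=\beta(H)J_\beta$ for $H\in\ft$, where $J_\beta$ is a rotation by a right angle. Differentiating the equivariance relation gives $A[Z,\mu]=[Z,\phi(\mu)]$. Therefore, if $\beta(\mu)\ne0$, then $A$ acts on $\mathfrak m_\beta$ as the scalar
\[
\lambda_\beta=\beta(\phi(\mu))/\beta(\mu).
\]
Insert a unit vector $X\in\mathfrak m_\beta$ and $Y=J_\beta X$ in \eqref{eq:phi}. Since $\langle H,[X,Y]\rangle=\beta(H)$, we get $\lambda_\beta^2=\lambda_\beta$.

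By continuity, $D\phi(\mu)|_{\mathfrak m_\beta}$ is $0$ or $1$ for every $\mu\in\ft$. As $\ft$ is connected, it is constant and equal to its value at $\mu=0$. The kernel of $D\phi(0)$ is an ideal, so $\lambda_\beta$ takes one value $c_i\in\{0,1\}$ on all roots of $\fg_i$. Thus $\beta(\phi(\mu))=c_i\beta(\mu)$ for these roots, and the $\fg_i$-component of $\phi(\mu)$ is $c_i$ times that of $\mu$. This extends from $\ft$ to $\fg$ by conjugation.
\end{proof}

\begin{Theorem}
\label{thm:classification}
Let $G$ be connected, and let $(\tilde p_{\gamma\gamma'})$ be admissible. There are unique selections $\xi_1,\dots,\xi_r$ such that, for each $i$, the $\fg_i$-components of the momenta are given by \eqref{eq:proj} with $\xi=\xi_i$.

If $G$ is semisimple, this is a bijection between admissible families and $r$-tuples of selections. In particular, for $G=SU(2)$ theorem \ref{thm:classical} lists all admissible families.
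\end{Theorem}

\begin{proof}
Fix $i$. By (A3) and (A4), it suffices to study the subdivisions \eqref{eq:pieces} of single edges. Put
\begin{equation}
\label{eq:vartheta}
\vartheta_k=\Ad_{g_{e_m}\cdots g_{e_{k+1}}}\theta_{e_k}.
\end{equation}
Every subdivision arises by successive bisections. By lemma \ref{lem:bisection}, (A3) and induction, the $\fg_i$-component of $\theta_e$ is that of some $\vartheta_j$. The index $j$ is unique, because the $\vartheta_k$ are independent functions. We call $e_j$ the \emph{chosen piece}. By \eqref{eq:inv} it does not depend on the orientation of $e$. Condition (A3) now reads as follows.
\begin{itemize}
\item[$(*)$] If a subdivision $\pi'$ refines $\pi$, then the chosen piece of $\pi'$ is the chosen piece of the subdivision that $\pi'$ induces on the chosen piece of $\pi$.
\end{itemize}

Parametrise an arc $a$ by $[0,1]$. Let $I$ be the set of $t\in(0,1)$ such that the bisection at $t$ chooses $[t,1]$. Suppose $t\in I$ and $0<s<t$. By $(*)$, the subdivision at $s$ and $t$ chooses $[t,1]$, and so $s\in I$. Put $t_0=\sup(I\cup\{0\})$, and define
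\[
\xi_i(a)=\begin{cases}t_0^+&\text{if }t_0\in I\cup\{0\},\\ t_0^-&\text{otherwise.}\end{cases}
\]
Then every bisection of $a$ chooses the half in which $\xi_i(a)$ lies. A general subdivision refines the bisection at each of its division points. By $(*)$, its chosen piece is therefore the one in which $\xi_i(a)$ lies. No other germ has this property, since any two germs of $a$ are separated by some subdivision. This proves uniqueness.

Suppose that $\xi_i(a)$ lies in $b\subset a$. Subdivide $a$ so that $b$ is a piece. By $(*)$, every subdivision of $b$ chooses the piece containing $\xi_i(a)$. Hence $\xi_i(b)=\xi_i(a)$, and $\xi_i$ is a selection.

If $\mathfrak z=0$, the $\xi_i$ determine the family. Conversely, any $r$-tuple of selections defines maps, component by component, which satisfy (A1)--(A4) by theorem \ref{thm:classical}. Each of them is a composition of maps of type (A4) and bisections. So it is Poisson by the last claim of lemma \ref{lem:bisection}.
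\end{proof}

\begin{Remark}
The last assertion of \cite[Theorem II.9]{ST3} is that a lift $\theta_e=\sum_kc_k\vartheta_k$, with $\sum_kc_k=1$, is Poisson only if a single $c_k$ is non-zero. For an individual map this needs a correction. From \eqref{eq:bracket} one finds
\[
\{\vartheta_{k,X},\vartheta_{k',Y}\}=-\vartheta_{\min(k,k'),[X,Y]}.
\]
So for non-Abelian $\fg$, the lift is Poisson exactly when every partial sum $c_k+\dots+c_m$ is $0$ or $1$. An example is $c=(1,-1,1)$. Theorem \ref{thm:classification} shows that such maps never belong to an admissible family.
\end{Remark}

\subsection{Inductive limit and strict quantisation}
\label{subsec:limit}

We first describe the limit phase space and its relation to the holonomy-flux algebra. For a germ $\kappa$ and $h\in G$, let $\lambda_\kappa(h)$ be the unitary on $L^2(\Abar)$ that substitutes $h^{-1}g_e$ for $g_e$ on $L^2(C_\gamma)$, whenever $\kappa$ is the final germ of $e\in E(\gamma)$. The usual flux operators are sums of generators of these unitaries (cf.\ \cite{Thiemann}).

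\begin{Proposition}
\label{prop:limit}
Let $\xi$ be a selection.
\begin{itemize}
\item[1.] $\overline\Gamma_\xi=\varprojlim\Gamma_\gamma$ is in canonical bijection with $\Abar\times\fg^{\ran\xi}$, and it projects onto every $\Gamma_\gamma$.
\item[2.] If $\kappa\in\ran\xi$, then $\lambda_\kappa(h)\in\overline\fA_\xi$. If $\kappa\notin\ran\xi$ and $h\ne1$, then $\lambda_\kappa(h)$ has distance at least $1$ from $\overline\fA_\xi$.
\item[3.] On any edge there are only countably many $t$ for which both $t^+$ and $t^-$ belong to $\ran\xi$.
\end{itemize}
\end{Proposition}

\begin{proof}
1. Let $\kappa\in\ran\xi$. By \eqref{eq:hered}, all sufficiently short edges with final germ $\kappa$ select $\kappa$. By \eqref{eq:proj}, they have a common momentum $\theta_\kappa$ at any given point of $\overline\Gamma_\xi$. Now orient an arbitrary edge $e$ so that $\kappa=\xi(|e|)$ is of the form $t^-$. Then \eqref{eq:proj} gives $\theta_e=\Ad_k\theta_\kappa$, where $k$ is the holonomy along $e|_{[t,1]}$.

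Conversely, this formula turns any element of $\Abar\times\fg^{\ran\xi}$ into a family that satisfies \eqref{eq:proj}. The projections are onto, because $\Abar\to C_\gamma$ is onto and distinct edges of a graph select distinct germs.

2. In the first case, take an edge $b$ whose final germ $\kappa$ is selected. By \eqref{eq:flow}, $\lambda_\kappa(h)$ is the image of a left translation on $L^2(C_{\{b\}})$.

In the second case, let $A\in\cB(L^2(C_\gamma))$. Choose an edge $b$ with final germ $\kappa$, so short that it contains no mark of $\gamma$. In a common refinement of $\gamma$ and $\{b\}$, all pieces of $b$ belong to $\delta$. So multiplication by $f(g_b)$ commutes with $A$. Take a continuous $f$ with $|f|\le1$, $f(1)=1$ and $f(h^{-1})=-1$. Then
\[
2=\|[\lambda_\kappa(h),f(g_b)]\|\le2\|\lambda_\kappa(h)-A\|.
\]

3. Let $D_k$ be the set of $t\in[0,1)$ such that $[t,s]$ selects $t^+$ whenever $t<s\le\min(1,t+1/k)$. By \eqref{eq:hered}, $t^+\in\ran\xi$ if and only if $t\in\bigcup_kD_k$. Suppose that $t$ is a limit from the left of points $t_n\in D_k$. Then $[t_n,t]$ selects $t_n^+$ for large $n$, so $t^-\notin\ran\xi$. Finally, only countably many points of $D_k$ are isolated from the left.
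\end{proof}

Thus a selection can accommodate any countable set of elementary fluxes (lemma \ref{lem:exist}), but never all of them. The missing ones are recovered in the weak closure, by corollary \ref{cor:rep}.

The maps $\alpha^\xi_{\gamma'\gamma}$ do not preserve compact operators. For this reason \cite[Section II.B]{ST3} passes to the multiplier algebras $\cB(L^2(C_\gamma))$, at the cost of nuclearity, and leaves the choice of a better unitisation open. We use
\begin{equation}
\label{eq:B}
\fB_\gamma=\big(C(G)+\cK(L^2(G))\big)^{\otimes E(\gamma)}\subset\cB(L^2(C_\gamma)),
\end{equation}
with the spatial tensor product.

For the rest of this subsection, $G$ is connected. Let $O\subset\fg$ be the interior of the tangent cut locus of the identity, which $\exp$ maps diffeomorphically onto an open set of full measure. We assume that $w$ has no zero in $O$. This holds for $w\equiv1$ and for the Jacobian of $\exp$.

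\begin{Theorem}
\label{thm:strict}
Let $G$ be connected, and let $\xi$ be a selection.
\begin{itemize}
\item[1.] The $\fB_\gamma$ form the smallest family of $C^*$-subalgebras that contain $C(C_\gamma)$ and $\cK(L^2(C_\gamma))$ and are mapped into one another by the $\alpha^\xi_{\gamma'\gamma}$. Their limit $\overline\fB_\xi$ is unital and nuclear, and it acts faithfully and irreducibly on $L^2(\Abar)$.
\item[2.] $\overline\cS_\xi=\varinjlim\cS_\gamma$ is a Poisson $*$-algebra of bounded functions on $\overline\Gamma_\xi$. For $\eps>0$, the map $Q_\eps:\overline\cS_\xi\to\overline\fB_\xi$ is linear, unital and $*$-preserving, and it has dense range.
\item[3.] For $\sigma,\tau\in\overline\cS_\xi$, the map $\eps\mapsto Q_\eps(\sigma)$ is norm continuous on $(0,1]$. As $\eps\to0$,
\begin{gather}
\label{eq:product}
\big\|Q_\eps(\sigma)Q_\eps(\tau)-Q_\eps(\sigma\tau)+\tfrac{i\eps}2Q_\eps(\{\sigma,\tau\})\big\|=O(\eps^2),\\
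\label{eq:rieffel}
\|Q_\eps(\sigma)\|\longrightarrow\|\sigma\|_\infty .
\end{gather}
\end{itemize}
\end{Theorem}

Statements 2 and 3 give the conditions of Rieffel, von Neumann and Dirac, together with completeness. So $Q_\eps$ is a strict quantisation in the sense of \cite[Definition II.1.1.1]{Landsman}. On a single graph, and for symbols that decay in all momenta, results of this kind are due to Landsman \cite[Section II.3]{Landsman}. The tools in the proof are standard, including H\"ormander's square root argument \cite[Section 18.1]{Hormander}. What is added here is a unital symbol class that is stable under all refinements.

\begin{proof}
Any two symbols live on a common graph. The maps $\alpha^\xi_{\gamma'\gamma}$ are isometric, and $\overline\Gamma_\xi\to\Gamma_\gamma$ is onto. By \eqref{eq:intertwine}, it therefore suffices to prove 2 and 3 on one graph $\gamma$. Write $E=E(\gamma)$. For $a\in L^1(\fg^S,C(C_\gamma))$ put
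\[
(\Op_\eps(a)\Psi)(g)=\int_{\fg^S}dX\,a(X,\ee^{-\eps X/2}g)\,\Psi(\ee^{-\eps X}g).
\]
Then $\|\Op_\eps(a)\|\le\|a\|_1$ and $Q_\eps(\sigma)=\Op_\eps(w(\eps\,\cdot)\check\sigma)$.

\emph{Step 1: elementary properties.}
By \eqref{eq:bracket}, products and brackets map $\cS^S_\gamma\times\cS^T_\gamma$ into $\cS_\gamma^{S\cup T}$. Clearly $Q_\eps(1)=1$. The substitution $X\mapsto-X$ gives $Q_\eps(\bar\sigma)=Q_\eps(\sigma)^*$. Moreover $Q_\eps(\sigma)=\Op_1(w\check\sigma_\eps)$, where $\check\sigma_\eps(X,g)=\eps^{-|S|\dim G}\check\sigma(X/\eps,g)$. Since $\check\sigma_\eps$ is $L^1$-continuous in $\eps>0$, the operator $Q_\eps(\sigma)$ is norm continuous.

\emph{Step 2: the range, and statement 1.}
The algebra $\fB_\gamma$ is the closed span of the algebras
\[
\fB^S_\gamma=\cK(L^2(G^S))\otimes C(G^{E\setminus S}),\qquad S\subset E.
\]
Consider the operators $\Psi\mapsto\int_{G^S}dh\,F(h,g)\Psi(h^{-1}g)$ with $F\in L^1(G^S,C(C_\gamma))$. Their norm is at most $\|F\|_1$. For continuous $F$, they are exactly the continuous families, over $G^{E\setminus S}$, of continuous integral kernels on $G^S$. So they form a dense subspace of $\fB^S_\gamma$.

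The exponential map is a local diffeomorphism outside a null set, and hence it pushes $L^1$-densities forward to $L^1$-densities. Thus $Q_\eps(\sigma)$ is of the above form for every $\sigma\in\cS^S_\gamma$. Conversely, every smooth $F$ with compact support in $\exp(O)^S\times C_\gamma$ comes from a smooth, compactly supported $\check\sigma$, because $w$ has no zero in $O$. Such $F$ are dense in $L^1$. Therefore the closure of $Q_\eps(\cS_\gamma)$ is $\fB_\gamma$.

By \eqref{eq:intertwine} it follows that $\alpha^\xi_{\gamma'\gamma}(\fB_\gamma)\subset\fB_{\gamma'}$. For minimality, note that the compact operators of the subgraph $S$ are mapped onto $\cK(L^2(G^S))\otimes1$. Their products with $C(C_\gamma)$ span a dense subspace of $\fB^S_\gamma$.

The algebra $C(G)+\cK(L^2(G))$ is an extension of a commutative algebra by the compact operators. Nuclearity is preserved by extensions, tensor products and inductive limits (cf.\ \cite{Blackadar}), so $\overline\fB_\xi$ is nuclear. The claim about its representation is corollary \ref{cor:rep}.

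\emph{Step 3: proof of \eqref{eq:product}.}
Let $\sigma\in\cS^S_\gamma$ and $\tau\in\cS^T_\gamma$. Since $|w(X)-1|\le C|X|^2$, a change of $w$ changes $Q_\eps$ of any symbol by $O(\eps^2)$. In this step we may therefore assume that $w$ is supported in a small ball, well inside the domain of the Baker-Campbell-Hausdorff series. For $X\in\fg^S$ and $Y\in\fg^T$ with $w(\eps X)w(\eps Y)\ne0$, put
\[
Z=\eps^{-1}\log(\ee^{\eps X}\ee^{\eps Y})=X+Y+\tfrac\eps2[X,Y]+\dots\in\fg^{S\cup T}.
\]
Composing \eqref{eq:weyl} with itself gives $Q_\eps(\sigma)Q_\eps(\tau)=\Op_\eps(a_\eps)$. Here $a_\eps\,dZ$ is the push-forward under $(X,Y)\mapsto Z$ of $b_\eps\,dX\,dY$, with
\[
b_\eps=w(\eps X)\,w(\eps Y)\;\check\sigma\big(X,\ee^{-\eps X/2}\ee^{\eps Z/2}g\big)\;\check\tau\big(Y,\ee^{-\eps Y/2}\ee^{-\eps X}\ee^{\eps Z/2}g\big).
\]

To compute $a_\eps$, use $Z$ and $(X_e)_{e\in S\cap T}$ as variables and integrate out the latter. For $e\in S\setminus T$ we have $X_e=Z_e$, and for $e\in T\setminus S$ we have $Y_e=Z_e$. For $e\in S\cap T$ we have
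\[
Y_e=\eps^{-1}B(\eps X_e,\eps Z_e),\qquad B(x,z)=\log(\ee^{-x}\ee^z).
\]
The function $B$ is smooth and vanishes at the origin. So $Y_e$ and the Jacobian of the substitution are smooth in $\eps\in[0,1]$. On the support of $b_\eps$, their $\eps$-derivatives are polynomially bounded in $(X,Z)$, and $|Z|\le C(|X|+|Y|)$. Hence the transformed integrand and its first two $\eps$-derivatives decay rapidly in the new variables, uniformly in $\eps$ and $g$. Taylor's formula yields
\[
a_\eps=a_0+\eps a_1+O(\eps^2)\qquad\text{in }L^1(\fg^{S\cup T},C(C_\gamma)).
\]

We identify $a_0$ and $a_1$ from the Fourier transform of $a_\eps$, which is $\iint dX\,dY\,\ee^{-i\langle\theta,Z\rangle}b_\eps$. At $\eps=0$ this equals $\sigma\tau$. Its derivative at $\eps=0$ is
\[
\iint dX\,dY\,\ee^{-i\langle\theta,X+Y\rangle}\Big(-\tfrac i2\langle\theta,[X,Y]\rangle\,\check\sigma\check\tau+\tfrac12(R_Y\check\sigma)\check\tau-\tfrac12\check\sigma\,R_X\check\tau\Big).
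\]
Multiplication by $X$ or $Y$ corresponds to $i\partial_\theta$ acting on $\sigma$ or $\tau$, respectively. By \eqref{eq:bracket}, the last expression is therefore $-\tfrac i2\{\sigma,\tau\}$. This proves \eqref{eq:product}.

\emph{Step 4: the upper bound in \eqref{eq:rieffel}.}
Regard $\fg^+=\fg\cup\{\infty\}$ as a sphere by stereographic projection. The Schwartz functions on $\fg^S$ are the smooth functions on $(\fg^+)^S$ that vanish to infinite order wherever some $\theta_e=\infty$.

It follows that $\cS_\gamma$ consists of the smooth functions on $(\fg^+)^E\times C_\gamma$ with this property: for each $e$, every derivative that involves $\theta_e$ vanishes on $\{\theta_e=\infty\}$. Indeed, let $L_e$ denote evaluation at $\theta_e=\infty$. Then such a function is the sum of the terms
\[
\prod_{e\in S}(1-L_e)\prod_{e\notin S}L_e\,\sigma\in\cS^S_\gamma,\qquad S\subset E.
\]
By the chain rule, the property is preserved under composition with smooth functions. So for $c>\|\sigma\|_\infty$, the function $\tau=(c^2-|\sigma|^2)^{1/2}$ belongs to $\cS_\gamma$. By \eqref{eq:product},
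\[
Q_\eps(\sigma)^*Q_\eps(\sigma)\le Q_\eps(\sigma)^*Q_\eps(\sigma)+Q_\eps(\tau)^2=c^2+O(\eps).
\]
Hence $\limsup_{\eps\to0}\|Q_\eps(\sigma)\|\le\|\sigma\|_\infty$.

\emph{Step 5: the lower bound.}
Fix $(\theta_0,g_0)\in\Gamma_\gamma$ and $0\ne\chi\in C_c^\infty(\fg^E)$. For small $\eps$, let $\Psi_\eps$ be a unit vector proportional to
\[
\ee^Yg_0\longmapsto\ee^{i\langle\theta_0,Y\rangle/\eps}\,\chi(Y/\sqrt\eps).
\]
For fixed $X$ and $|Y|=O(\sqrt\eps)$, we have $\log(\ee^{-\eps X}\ee^Y)=Y-\eps X+O(\eps^{3/2})$. So the integrand of \eqref{eq:weyl}, applied to $\Psi_\eps$, differs from $\ee^{-i\langle\theta_0,X\rangle}\check\sigma(X,g_0)\Psi_\eps$ by a vector whose norm tends to zero. This norm is dominated by a multiple of $\sup_g|\check\sigma(X,g)|$. Integrating over $X$ and summing over $S$, we obtain
\[
\|(Q_\eps(\sigma)-\sigma(\theta_0,g_0))\Psi_\eps\|\to0 .
\]
Thus $\liminf_{\eps\to0}\|Q_\eps(\sigma)\|\ge\|\sigma\|_\infty$.
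\end{proof}

\begin{Remark}
\label{rem:marked}
The proof uses only lemma \ref{lem:fact}, the intertwining relation \eqref{eq:intertwine} and the directedness of the labels, and \eqref{eq:intertwine} was proved for arbitrary markings. So theorem \ref{thm:strict} also holds for the limits over $\lessdot_\uL$ and $\lessdot_\uR$ constructed in \cite{ST3}, with $\|\sigma\|_\infty$ computed on any $\Gamma_\gamma$ on which $\sigma$ is defined.
\end{Remark}

\subsection{Gauge transformations and diffeomorphisms}
\label{subsec:diff}

All the maps constructed above are gauge covariant, but they depend on a selection. We now show that some such background choice is unavoidable.

A diffeomorphism acts on holonomies by relabelling the edges. Let $e=e_2\circ e_1$ be a short straight segment in a chart, bisected at its midpoint. There is a compactly supported semi-analytic diffeomorphism that maps $e$ to $e^{-1}$ and fixes the midpoint. For instance, rotate about the midpoint by an angle that equals $\pi$ near $e$ and decreases to zero as a piecewise polynomial function of the squared radius. This diffeomorphism induces the \emph{flips}
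\begin{equation}
\label{eq:flip}
g\mapsto g^{-1}\ \text{ on }C_{\{e\}},\qquad(g_2,g_1)\mapsto(g_1^{-1},g_2^{-1})\ \text{ on }C_{\{e_1,e_2\}}.
\end{equation}
In a family that is transitive for $\lesssim$ and implements reorientations by the inversion maps, the map attached to this bisection is independent of orientations. If the family is diffeomorphism covariant, that map must therefore intertwine the flips.

\begin{Theorem}
\label{thm:nogo}
\leavevmode
\begin{itemize}
\item[1.] If $G$ is connected and non-Abelian, no smooth, gauge equivariant Poisson lift $T^*G^2\to T^*G$ of the multiplication intertwines the flips.
\item[2.] If $G$ is any compact Lie group with $\dim G>0$, no unital $*$-morphism $\alpha:\cB(L^2(G))\to\cB(L^2(G^2))$ is covariant under both the gauge transformations and the flips.
\end{itemize}
In particular, no family of unital, gauge covariant $*$-morphisms between the algebras $\cB(L^2(C_\gamma))$ that is transitive for $\lesssim$ and implements reorientations by the inversion maps is diffeomorphism covariant.
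\end{Theorem}

Statement 2 assumes no compatibility with a quantisation map, nor with the pull-back of holonomies.

\begin{proof}
1. By \eqref{eq:inv}, conjugation with the flips exchanges the two alternatives of lemma \ref{lem:bisection} on each $\fg_i$, and there is at least one simple ideal.

2. Suppose that $\alpha$ exists. Write $\cH=L^2(G)$ and $\cH'=L^2(G^2)$. Let $G_0,G_1,G_2$ be the gauge groups at the initial, middle and final vertex. The group $G_1$ acts trivially on $\cH$.

The orthogonal complement of $\alpha(\cK(\cH))\cH'$ carries a unital representation of the Calkin algebra. That algebra is simple and contains uncountably many mutually orthogonal non-zero projections. Since $\cH'$ is separable, the complement is zero.

Let $\Pi$ be the projection onto the constants in $\cH$, and let $K=\alpha(\Pi)\cH'$. By what we have just shown,
\[
(A1)\otimes\psi\longmapsto\alpha(A)\psi
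\]
defines a unitary $\cH\otimes K\to\cH'$. The projection $\Pi$ is invariant under gauge transformations and under the flip, and hence so is $K$. By covariance of $\alpha$, the unitary is an isomorphism of modules for $G_2\times G_1\times G_0$.

The coordinates $(g_2g_1,g_1)$ give a second isomorphism of modules, $\cH'\cong\cH\otimes L^2(G)$, where the last factor transforms by $g_1\mapsto a_1g_1a_0^{-1}$. Fix an irreducible representation $\pi$ of $G$, and put $W=\Hom_{G_1}(\pi,K)$. We compare the multiplicity spaces of $\pi$ for $G_1$ in the two descriptions. By the Peter-Weyl theorem,
\begin{equation}
\label{eq:mult}
\cH\otimes W\cong\cH\otimes(1\boxtimes\pi^*)\qquad\text{as modules for }G_2\times G_0 .
\end{equation}

For any such module $W$, the $G_0$-invariant vectors in $\cH\otimes W$ are the functions $f:G\to W$ with $f(ga)=(1,a)^{-1}f(g)$. They are determined by $f(1)$, and $a\in G_2$ acts on $f(1)$ by $(a,a)$. So \eqref{eq:mult} implies that the restriction of $W$ to the diagonal is $\pi^*$. In particular $W$ is irreducible, and $W\cong\rho\boxtimes\rho'$ with $\rho\otimes\rho'\cong\pi^*$.

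The flip acts on $K$, commutes with $G_1$, and exchanges $G_0$ and $G_2$. Hence $\rho\cong\rho'$, and $\rho\otimes\rho$ is irreducible. Its decomposition into symmetric and antisymmetric tensors forces $\dim\rho=1$.

Thus every irreducible representation of $G$ is the square of a character. So $G$ is Abelian, and its dual group is finitely generated and $2$-divisible. Such a group is finite, which contradicts $\dim G>0$.
\end{proof}

\section{Conclusions and perspectives}
\label{sec:con}

The Weyl quantisation of the truncated phase spaces can be made compatible with every refinement of non-oriented graphs, as required in \cite{ST3}. The necessary datum is a selection of germs. For simple connected $G$, this is exactly the freedom that locality and gauge equivariance leave at the classical level.

Our results also show how the order $\lesssim$ compares with $\lessdot_\uL$ and $\lessdot_\uR$. The systems over the latter orders are diffeomorphism covariant and contain all elementary fluxes, but they treat an edge and its inverse as different labels. A system over $\lesssim$ has the same labels as $L^2(\Abar)$ and acts irreducibly on that space. It is never diffeomorphism covariant, and the systems built from selections contain some of the fluxes only in their weak closure. In both settings, theorem \ref{thm:strict} and remark \ref{rem:marked} provide a nuclear algebra with a controlled classical limit.

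Several questions are not settled here. We have not classified the central components of admissible families, nor the quantum systems that do not come from a selection. Unlike the Abelian construction of \cite{vN}, theorem \ref{thm:strict} does not assert that $Q_\eps$ is injective, that its range is an algebra, or that the limit is invariant under a time evolution. For applications to space adiabatic perturbation theory, the last point is the most pressing one.

\end{document}
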